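# A short proof of the recurrence classification for zero-drift random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgiou, Menshikov, Mijatović and Wade classified zero-drift non-homogeneous random walks in $\mathbb R^d$ as recurrent or transient by comparing the radial and total variances of a step. We give a self-contained proof of the full theorem, including the critical case, from one Taylor inequality and Fatou's lemma. It needs no non-confinement estimate, no Lamperti criterion and no martingale convergence theorem. We also prove their nullity theorem in a few lines, with fewer hypotheses and with a rate.

## 1. Introduction

### The theorem

Let $(X_n)_{n\ge0}$ be a time-homogeneous Markov process on an unbounded Borel set $\mathbb X\subseteq\mathbb R^d$, started at a fixed point. Write $\Delta=X_1-X_0$, and $\mathbb E_x$ for expectation when $X_0=x$. Put $\hat x=x/|x|$, and let $\hat 0$ be any unit vector. The hypotheses of [1] are as follows.

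- **(A0)** $\sup_x\mathbb E_x|\Delta|^p<\infty$ for some $p>2$.
- **(A1)** $\mathbb E_x\Delta=0$ for all $x$.
- **(A2)** $\mathbb E_x|\Delta|^2\ge v_0>0$ for all $x$.
- **(A3)** There is a positive-definite matrix function $\sigma^2$ on the unit sphere such that
$$\varepsilon(r):=\sup_{x\in\mathbb X,\ |x|\ge r}\big\|\mathbb E_x[\Delta\Delta^{\top}]-\sigma^2(\hat x)\big\|_{\rm op}\to0\quad\text{as }r\to\infty.$$
- **(A4)** There are constants $0<U<V$ with $\langle e,\sigma^2(e)e\rangle=U$ and $\operatorname{tr}\sigma^2(e)=V$ for every unit vector $e$.

The walk is *transient* if $|X_n|\to\infty$ a.s. It is *recurrent* if $\liminf_n|X_n|\le r_0$ a.s. for some constant $r_0$.

**Theorem A** ([1, Theorem 2.3]). *Assume (A0)–(A4).*

1. *If $2U<V$, the walk is transient.*
2. *If $2U>V$, the walk is recurrent.*
3. *If $2U=V$ and $\varepsilon(r)=O(r^{-\delta})$ for some $\delta>0$, the walk is recurrent.*

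We prove a stronger statement, in which the critical case needs no separate treatment. Define the radial and total variances
$$u(x)=\mathbb E_x\langle\hat x,\Delta\rangle^2,\qquad v(x)=\mathbb E_x|\Delta|^2,$$
and for $x\ne0$ set
$$\Theta(x)=\big(v(x)-2u(x)\big)\log|x|-u(x).$$

**Theorem 1.** *Assume (A0)–(A2).*

*(a) If $\liminf_{|x|\to\infty}\Theta(x)>0$, the walk is transient.*

*(b) If $\limsup_{|x|\to\infty}\Theta(x)<0$, the walk is recurrent.*

**Theorem 1 implies Theorem A.** By (A3) and (A4),
$$|u(x)-U|\le\varepsilon(|x|),\qquad |v(x)-V|\le d\,\varepsilon(|x|).$$
So in the three cases $\Theta(x)$ tends to $+\infty$, $-\infty$ and $-U$, respectively. ∎

In the third case it suffices that $\varepsilon(r)=o(1/\log r)$. Theorem 1 also contains recurrence in dimension one [1, Theorem 2.2], since there $u=v\ge v_0$.

### Previous proofs

The proof in [1] has three stages.

1. It proves *non-confinement*, that is, $\limsup_n|X_n|=\infty$ a.s. This uses a martingale version of Kolmogorov's other inequality and Lévy's extension of the Borel–Cantelli lemma.
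2. It expands the first two moments of $|X_{n+1}|-|X_n|$, truncating the jumps at a suitably chosen power of $|X_n|$.
3. It invokes Lamperti's criterion [2, Theorem 3.2], which rests on further Lyapunov estimates and on martingale convergence.

This radial method is developed in the monograph [4, Chapters 3–4]. Lamperti's one-dimensional criterion was refined to logarithmic and finer scales by Menshikov, Asymont and Iasnogorodski [3]; see also [5].

The most direct related argument I know is that of Peres, Popov and Sousi [6]. They prove transience for walks generated by finitely many step laws satisfying a trace condition. They use the function $\min(|x|^{-\alpha},1)$, truncated-moment estimates, a separate non-confinement argument and supermartingale convergence. Their condition is a strict inequality, so the critical case does not arise.

### What is new

The contribution is the proof. I do not claim the logarithmic threshold in Theorem 1 as new, since it corresponds to the one-dimensional criteria of [3].

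We apply the single family of functions
$$f(x)=\Big(\log\sqrt{a^2+|x|^2}\Big)^{\beta}$$
directly to the walk, with $\beta<0$ for transience and $\beta>0$ for recurrence. This gives three simplifications.

- **No non-confinement step.** The drift of $f$ is bounded above by a strictly negative continuous function. Summing this bound shows that a walk which stays where the bound holds must tend to infinity. This also replaces martingale convergence.
- **One expansion.** A single deterministic inequality holds for jumps of every size, and we take its expectation. No truncated moments or moments of the radial increment appear.
- **No exceptional set for transience.** When $a$ is large, the drift bound holds on the whole state space.

The individual devices are classical. Powers of logarithms are standard test functions for Lamperti's problem [3, 4]. I recall the shift by a large $a^2$ from an exercise on simple random walk in $\mathbb Z^3$ in Stroock's book [7]. Summing a drift inequality is the comparison argument of [8, Chapter 14]. No result from any of the references is used below.

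## 2. Proof of Theorem 1

Decreasing $p$ if necessary, assume $2<p\le3$. Fix $B$ such that, for all $x$,
$$\mathbb E_x|\Delta|^p\le B,\qquad 0\le u(x)\le v(x)\le B.$$
Write $Lf(x)=\mathbb E_xf(x+\Delta)-f(x)$. For parameters $a\ge4$ and $0<|\beta|\le1$, define the following functions of $x$:
$$\rho=\sqrt{a^2+|x|^2},\qquad \ell=\log\rho>1,\qquad f=\ell^{\beta},$$
$$u_a=u\,\frac{|x|^2}{\rho^2},\qquad \Theta_a=(v-2u_a)\,\ell-u_a.$$
Geometrically, $\rho$, $u_a$ and $\Theta_a$ are $|x|$, $u$ and $\Theta$ measured from a point at height $a$ above the origin in $\mathbb R^{d+1}$. For $x\neq0$,
$$\Theta_a-\Theta=(v-2u)\log\frac{\rho}{|x|}+\frac{a^2u}{\rho^2}\,(2\ell+1).\tag{1}$$

### Step 1. The drift estimate

**Lemma 2.** *Given $\beta$, there is $a_0\ge4$ such that for all $a\ge a_0$ and $x\in\mathbb X$,*
$$\beta\,\Theta_a(x)\le-2B\beta^2\quad\Longrightarrow\quad Lf(x)\le-\rho(x)^{-p}.$$

*Proof.* Fix $x$ and put
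$$t=\frac{|\Delta|}{\rho},\qquad w=\frac{\langle x,\Delta\rangle}{\rho^2},\qquad s=2w+t^2.$$
Then $|w|\le t$ and $\rho(x+\Delta)^2=\rho^2(1+s)$. Hence $f(x+\Delta)=g(s)$, where
$$g(z)=\big(\ell+\tfrac12\log(1+z)\big)^{\beta}.$$
Differentiating gives
$$g'(0)=\tfrac12\beta\ell^{\beta-1},\qquad g''(0)=\tfrac14\beta\ell^{\beta-2}(\beta-1-2\ell).$$
For $|z|\le\frac12$ we have $\ell+\frac12\log(1+z)\ge\log(4/\sqrt2)>1$. So $g'$, $g''$ and $g'''$ are bounded on $[-\frac12,\frac12]$ by an absolute constant.

We claim that, for an absolute constant $C$ and every value of $\Delta$,
$$g(s)-g(0)-g'(0)\,s-2g''(0)\,w^2\le C\,t^p.\tag{2}$$

If $t\le\frac15$, then $|s|\le\frac{11}{5}t<\frac12$ and $|s^2-4w^2|\le5t^3$. By Taylor's theorem the left side of (2) is $O(t^3)$, and $t^3\le t^p$.

If $t>\frac15$, we use the bound $g(s)-g(0)\le1+|s|$. For $\beta<0$ this holds because $0<f\le1$. For $\beta>0$ it holds because $g$ is concave and $0<g'(0)\le1$. So the left side of (2) is at most a constant times $(1+t)^2$, and $(1+t)^2\le36t^2\le180t^p$. This proves (2).

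Now take expectations in (2), using
$$\mathbb E_xs=v/\rho^2\quad\text{(by (A1))},\qquad \mathbb E_xw^2=u_a/\rho^2,\qquad \mathbb E_xt^p\le B/\rho^p.$$
We obtain
$$Lf(x)\le\frac{\ell^{\beta-2}}{2\rho^2}\big(\beta\,\Theta_a+\beta^2u_a\big)+\frac{CB}{\rho^p}.$$
If $\beta\Theta_a\le-2B\beta^2$, the bracket is at most $-B\beta^2$. Since $\ell^{\beta-2}\ge\ell^{-3}$, it follows that
$$Lf(x)\le-\frac{B\beta^2}{2\rho^2\log^3\rho}+\frac{CB}{\rho^p}.$$
Because $p>2$, the right side is at most $-\rho^{-p}$ for all $\rho\ge a_0$, where $a_0$ depends only on $\beta$, $B$ and $p$. As $\rho\ge a$, the lemma follows. ∎

### Step 2. Summing the drift

Suppose $Lf\le-\rho^{-p}$ on a Borel set $S\subseteq\mathbb X$. Fix $m\ge0$ and let $\tau=\inf\{n\ge m:X_n\notin S\}$. Each $f(X_n)$ is integrable, since $0<f(x)\le a+|x|$. Summing the drift bound gives, for $n\ge m$,
$$\mathbb E\Big[f(X_{n\wedge\tau})+\sum_{m\le k<n\wedge\tau}\rho(X_k)^{-p}\Big]\le\mathbb Ef(X_m)<\infty.$$
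By Fatou's lemma, the quantity in brackets has a finite lower limit a.s. The terms of a convergent series tend to zero, so
$$|X_n|\to\infty\quad\text{and}\quad\liminf_nf(X_n)<\infty\qquad\text{a.s. on }\{\tau=\infty\}.\tag{3}$$

### Step 3. Choosing the parameters

**(a) Transience.** Choose $\beta\in[-1,0)$ and $R>1$ such that $\Theta(x)\ge2B|\beta|$ for $|x|\ge R$. For these $x$ we have $v-2u>0$, so (1) gives $\Theta_a\ge\Theta\ge2B|\beta|$ for every $a$.

For $|x|<R$ we have $u_a\le BR^2/a^2$. So by (A2), once $a$ is large, all these $x$ satisfy
$$\Theta_a\ge\tfrac12v_0\log a-B\ge2B|\beta|.$$

Fix such an $a\ge a_0$. By Lemma 2, Step 2 applies with $S=\mathbb X$. Then $\tau=\infty$, and (3) gives $|X_n|\to\infty$ a.s.

**(b) Recurrence.** Choose $\beta\in(0,1]$ with $\limsup_{|x|\to\infty}\Theta(x)<-2B\beta$, and take $a=a_0$. By (1), $\Theta_a-\Theta\to0$ as $|x|\to\infty$. By Lemma 2, Step 2 therefore applies with $S=\{x\in\mathbb X:|x|>r_0\}$ for some constant $r_0$.

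Now $f(x)\to\infty$ as $|x|\to\infty$, so the two conclusions in (3) are incompatible. Hence $\tau<\infty$ a.s. This holds for every $m$, so a.s. $|X_n|\le r_0$ infinitely often. ∎

This completes the proofs of Theorem 1 and Theorem A.

## 3. Nullity

The companion result [1, Theorem 2.4] states that, in each case of Theorem A, the fraction of time spent in a bounded set tends to zero. It is proved there by an excursion decomposition, return-time tail estimates and cited growth bounds for sums of excursion lengths. The following argument is a discrete version of the familiar bound on local time from Tanaka's formula. It does not need (A3) or (A4).

**Theorem 3.** *Assume (A0)–(A2). Let $A$ be a bounded Borel set and let $N_n=\sum_{k<n}\mathbf 1\{X_k\in A\}$. Then $\mathbb EN_n=O(\sqrt n)$, and $N_n/n^\gamma\to0$ a.s. for every $\gamma>\frac12$. In particular, $N_n/n\to0$ a.s. and in $L^q$ for every $1\le q<\infty$.*

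*Proof.* Keep $p$ and $B$ as above, and now let $\rho(x)=\sqrt{1+|x|^2}$. Fix $x$ and write
$$\rho=\rho(x),\qquad \rho_1=\rho(x+\Delta),\qquad h=\rho+\frac{\langle x,\Delta\rangle}{\rho}.$$
Then $\mathbb E_xh=\rho$ and $\rho_1\le\rho+|\Delta|$. Moreover,
$$2\rho_1(\rho_1-h)\ge\rho_1^2-h^2=|\Delta|^2-\frac{\langle x,\Delta\rangle^2}{\rho^2}\ge\frac{|\Delta|^2}{\rho^2}.$$

Choose $b>0$ with $Bb^{2-p}\le v_0/2$. Then $\mathbb E_x\big[|\Delta|^2\mathbf 1\{|\Delta|\le b\}\big]\ge v_0/2$, and so
$$L\rho(x)=\mathbb E_x[\rho_1-h]\ge\mathbb E_x\frac{|\Delta|^2}{2\rho^2(\rho+|\Delta|)}\ge\frac{v_0}{4\rho^2(\rho+b)}.$$
Thus $L\rho\ge c\,\mathbf 1_A$ for some $c>0$. Summing this bound, and using the orthogonality of martingale increments, we get
$$c\,\mathbb EN_n\le\mathbb E\rho(X_n)\le\big(1+\mathbb E|X_n|^2\big)^{1/2}\le\big(1+|X_0|^2+Bn\big)^{1/2}.$$

For $\gamma>\frac12$ the series $\sum_j2^{-\gamma j}N_{2^j}$ therefore has finite mean, so its terms tend to zero a.s. Since $N_n$ is nondecreasing, $N_n/n^\gamma\to0$ a.s. The $L^q$ statement follows by bounded convergence, as $N_n/n\le1$. ∎

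Applying Theorem 3 to balls of integer radius gives $\limsup_n|X_n|=\infty$ a.s. So non-confinement [1, Proposition 2.1], the first stage of the original proof, follows as a corollary.

## References

Theorem numbers for [1] refer to the June 2015 arXiv version. The pointers to the contents of the books [4], [7] and [8] are from memory and serve only to give credit.

1. N. Georgiou, M. V. Menshikov, A. Mijatović and A. R. Wade, Anomalous recurrence properties of many-dimensional zero-drift random walks, *Adv. Appl. Probab.* **48A** (2016), 99–118. arXiv:1506.08541.
2. J. Lamperti, Criteria for the recurrence or transience of stochastic process. I, *J. Math. Anal. Appl.* **1** (1960), 314–330.
3. M. V. Menshikov, I. M. Asymont and R. Iasnogorodski, Markov processes with asymptotically zero drifts, *Problems Inform. Transmission* **31** (1995), 248–261.
4. M. Menshikov, S. Popov and A. Wade, *Non-homogeneous Random Walks: Lyapunov Function Methods for Near-Critical Stochastic Systems*, Cambridge Tracts in Mathematics 209, Cambridge University Press, 2016.
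5. D. Denisov, D. Korshunov and V. Wachtel, *At the Edge of Criticality: Markov Chains with Asymptotically Zero Drift*, arXiv:1612.01592.
6. Y. Peres, S. Popov and P. Sousi, Self-interacting random walks, arXiv:1203.3459.
7. D. W. Stroock, *An Introduction to Markov Processes*, Graduate Texts in Mathematics 230, Springer, 2005.
8. S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability*, Springer, 1993.
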